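\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wth}[1]{{\widehat{\widetilde{#1}}}{}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ab}{\mathcal A}
\newcommand{\Cas}{\mathcal C}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{Solutions to the non-autonomous Q2, Q3 and Q4 lattice equations:
bilinearization, Casoratians and Prym theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-autonomous Q2, Q3$_\delta$ and Q4 equations are put into one bilinear form, which captures all their nonsingular solutions and is solved by Casoratians. For Q4 the Casoratians describe solitons and multiple-pole solutions on theta-function backgrounds of arbitrary genus. We also prove that these backgrounds give the generic solution of every periodic staircase problem for Q4 with at least four initial values.
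\end{abstract}

\section{Introduction}

Consistency around the cube (CAC) is a standard notion of integrability for equations on a quadrilateral. Under some additional assumptions the scalar equations with this property were classified by Adler, Bobenko and Suris (ABS) \cite{ABS}. The property survives when the spacing parameters become functions $p_n$ and $q_m$, so every ABS equation has a non-autonomous version. At the top of the list stands Adler's equation Q4 \cite{Adler}, of which the others are degenerations.

Bilinear forms and Casoratian solutions of H1, H2, H3$_\delta$ and Q1$_\delta$ were found by Hietarinta and Zhang \cite{HZ}, and Shi, Zhang and Zhao \cite{SZZ} extended them to the non-autonomous case. This leaves Q2, Q3$_\delta$ and Q4. Solitons of the first two are known from Cauchy matrices \cite{NAH,NA} and, in Casoratian form, from Darboux transformations \cite{LSZZ}, but the recent paper \cite{LSZZ} points out that no bilinear form of Q2 has been found. For Q4 there are elliptic seed solutions \cite{AHN,AN2}, $N$-soliton solutions on an elliptic seed \cite{AN}, and a tau function attached to a given solution \cite{Atk}. Few other explicit solutions are available, see the discussion in \cite{NSZ}. Solutions of arbitrary genus exist for lower members of the list, e.g.\ \cite{CX,XCN}. To our knowledge they have not been obtained for Q4, although the need for higher-genus Abelian functions was anticipated in \cite{AN2}.

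In this paper we treat the three remaining equations, with non-autonomous parameters throughout. The results are the following.
\begin{enumerate}
\item Q2, Q3$_\delta$ and Q4 have a common bilinear form, and every nonsingular solution comes from it (Proposition \ref{P:bil}). It has Casoratian solutions of every order (Propositions \ref{P:Q2}--\ref{P:Q4}).
\item Every ramified double cover of the elliptic curve of Q4 yields an explicit theta-function solution of Q4. Any number of solitons, with simple or multiple poles, can be placed on it (Proposition \ref{P:Q4}).
\item The generic solution of Q4 with $M\ge4$ periodic staircase data is one of these theta-function solutions, of genus $\lceil M/2\rceil+1$ (Proposition \ref{P:per}).
\end{enumerate}

The method is to reduce the Hirota--Miwa equation so that its tau function lies in a two-dimensional space of functions of an auxiliary variable. The ratio of the two coordinates then solves the lattice equation. Several ingredients are borrowed. Casoratians for the Hirota--Miwa equation are classical \cite{Miwa,OHTI}, as are the theta identities we use \cite{Fay,Mum}. Tau functions that are elliptic theta functions of an auxiliary variable are the ``elliptic families'' of \cite{AKV,ZZ}. Prym theta functions of double covers of an elliptic curve were used by D.~P.~Novikov \cite{Nov} for the continuous Krichever--Novikov equation. For the periodic problem we use the Lax pair of \cite{Nij} and the staircase monodromy of \cite{PNC}.

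Section 2 fixes the equations, the spectral data and the Casoratians. Section 3 gives the bilinear form and then solves it for each equation. Appendix A proves the Casoratian formulae and Appendix B the result on periodic solutions.

\section{Preliminaries}

\subsection{The equations}

All quantities are complex. We write $\wt u=u_{n+1,m}$, $\wh u=u_{n,m+1}$, $\wth u=u_{n+1,m+1}$. The three equations are
\begin{equation}\label{eq}
\Q(u,\wt u,\wh u,\wth u;p_n,q_m)=0,
\end{equation}
where, with $\Delta=\br p\br q\br{p-q}$,
\begin{align}
\Q(u_1,u_2,u_3,u_4;p,q)={}&\br p(u_1u_2+u_3u_4)-\br q(u_1u_3+u_2u_4)-\br{p-q}(u_1u_4+u_2u_3)\nonumber\\
&+\Delta\bigl[R_0+R_1(u_1+u_2+u_3+u_4)+R_2u_1u_2u_3u_4\bigr].
\end{align}
The entries, together with two functions $X$ and $W$ needed below, are
\[
\begin{array}{l|llll}
 &\br p&(R_0,R_1,R_2)&X(z)&W(z)\\ \hline
\mathrm{Q2}&p&(-p^2+pq-q^2,\,1,\,0)&z^2&1\\
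\mathrm{Q3}_\delta&\sin p&(\delta^2,0,0)&e^{iz}+\frac14\delta^2e^{-iz}&1\\
\mathrm{Q4}&\sn p&(1,0,k^2)&\cd z&\vartheta_3(z)
\end{array}
\]
Here $k^2\neq0,1$, and $\vartheta_j(z)$ is the Jacobi theta function with argument $\pi z/2K$ and nome $e^{-\pi K'/K}$, so that $\vartheta_2=\sqrt k\,\vartheta_3\cd$. The parametrization of Q3$_\delta$ and Q4 is that of \cite{Hie}, and the forms in \cite{SZZ} result from $p_n\to-p_n$. We always assume that $\br{p_n}$, $\br{q_m}$ and $\br{p_n-q_m}$ are finite and non-zero.

Besides CAC we use the following known properties \cite{ABS}. The polynomial $\Q$ is invariant under the permutations $(12)(34)$ and $(13)(24)$ of the $u_i$, and changes sign under $u_2\leftrightarrow u_3$, $p\leftrightarrow q$. With subscripts denoting derivatives in the $u_i$,
\begin{gather}
\Q_3\Q_4-\Q\Q_{34}=\Delta\,H(u_1,u_2;p),\label{biq}\\
H(x,y;p)=\frac{x^2+y^2-2\br p'xy}{\br p}-\br p\bigl[R_0|_{q=0}+2R_1(x+y)+R_2x^2y^2\bigr],\nonumber
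\end{gather}
where $\br p'=d\br p/dp$. A solution is called \emph{nonsingular} if it is finite and $H\ne0$ on every edge of the lattice.

The next factorization is the one behind the singular solutions. For Q4 an equivalent formula appears in \cite{Atk}.

\begin{prop}\label{P:fac}
For all $u,v,z$,
\begin{equation}\label{fac}
\Q\bigl(u,X(z+p),X(z+q),v\bigr)=-\gamma\br{p-q}\frac{W(z)W(z+p+q)}{W(z+p)W(z+q)}\bigl(X(z)-u\bigr)\bigl(X(z+p+q)-v\bigr),
\end{equation}
where $\gamma=1$ for Q2 and Q3$_\delta$, and $\gamma=\vartheta_4(0)\vartheta_4(p-q)/(\vartheta_4(p)\vartheta_4(q))$ for Q4. Except for Q3$_0$, the functions $1$, $X(z+p)$, $X(z+q)$, $X(z+p)X(z+q)$ are linearly independent.
\end{prop}

\begin{proof}
For Q2 and Q3$_\delta$, \eqref{fac} is an elementary comparison of the coefficients of $uv,u,v,1$. (For $\delta\neq0$, $X$ is a translate of $\delta\cos z$.) For Q4 we may take $p,q$ generic. Put $w=z+K$, $\xi=\sn(w+p)$, $\eta=\sn(w+q)$ and $\Gamma=1-k^2\xi\eta\sn p\sn q$. The function $\Gamma$ has periods $2K,2iK'$ and simple poles at $w=iK'-p$ and $iK'-q$. By $\sn(x+iK')=1/(k\sn x)$ it vanishes at $w=iK'$ and $iK'-p-q$, and it equals $1$ at $w=-p$. Hence $\Gamma$ is $\gamma$ times the quotient of $W$'s in \eqref{fac}. It remains to show
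\begin{gather*}
\xi\sn p-\eta\sn q=\Gamma\sn(p-q)\sn(w+p+q),\qquad \eta\sn p-\xi\sn q=\Gamma\sn(p-q)\sn w,\\
\xi\eta-\sn p\sn q=\Gamma\sn w\sn(w+p+q).
\end{gather*}
In each identity the two sides have poles only at those of $\Gamma$, and the same formula for $\sn(x+iK')$ shows that the residues agree. So the differences are constant. The first two change sign under $w\to w+2K$ and the third vanishes at $w=0$.

A linear dependence would make $X(z+q)$ a M\"obius function of $X(z+p)$. Since $X$ is invariant under a reflection of $z$, $2(p-q)$ would then be a period of $X$. This contradicts $\br{p-q}\ne0,\infty$.
\end{proof}

\subsection{Spectral data}\label{S:data}

For Q2 and Q3$_\delta$ we use the \emph{rational data} $\mathbb D=\mathbb C$, $E(a,b)=b-a$, $\theta\equiv1$.

For Q4 let $\Omega=4K\mathbb Z+2iK'\mathbb Z$ and $\mathcal E=\mathbb C/\Omega$. Let $\pi:C\to\mathcal E$ be any double cover with $2\mathfrak g-2>0$ branch points, so that $C$ has genus $\mathfrak g\geq2$, and let $\iota$ be its involution. We realize the universal cover of $C$ as the unit disc $\mathbb D$, with $0$ lying over a fixed point of $\iota$. Then $\iota$ lifts to $\lambda\mapsto-\lambda$.

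Choose cycles on $\mathcal E$ with periods $4K$ and $2iK'$ that lift to closed cycles, dragging them across a branch point if necessary. Call the lifts $A_1,A_2$ and $B_1,B_2$. The rest of $C$ is a double cover of a disc, so these extend to a canonical homology basis with $\iota A_j=-A_j$ and $\iota B_j=-B_j$ for $j\ge3$ (cf.\ \cite[Ch.~V]{Fay}). Let $\Ab:\mathbb D\to\mathbb C^{\mathfrak g}$ be the Abel map based at $0$, let $\mathsf B$ be the period matrix, and put
\[
\theta(Z)=\sum_{\mathbf n\in\mathbb Z^{\mathfrak g}}\exp(\pi i\,\mathbf n\cdot\mathsf B\mathbf n+2\pi i\,\mathbf n\cdot Z).
\]
Let $E(a,b)$ be the prime form in the coordinate $\lambda$. It is holomorphic on $\mathbb D^2$, behaves like $b-a$ near the diagonal, and vanishes only when $a,b$ lie over the same point of $C$.

Put $JZ=(Z_2,Z_1,-Z_3,\dots,-Z_{\mathfrak g})$ and $\ee=(1,1,0,\dots,0)$. Then $\Ab(-\lambda)=J\Ab(\lambda)$, $J\mathsf BJ=\mathsf B$ and $\pi^*dz=4K\,\ee\cdot d\Ab$. Consequently
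\begin{equation}\label{split}
\mathsf B\ee=\frac{iK'}{2K}\ee,\qquad \Ab(\lambda)=Y(\lambda)+\frac{P(\lambda)}{4K}\ee,\qquad P(\lambda)=\frac12\int_0^\lambda\pi^*dz,
\end{equation}
where $P$ is even, and $Y$ is odd with values in $\ee^\perp=\{Z:Z_1+Z_2=0\}$.

For both kinds of data we have
\begin{gather}
E(a,b)=-E(b,a)=-E(-a,-b),\label{Eodd}\\
\Xi(a,b)\Xi(c,d)-\Xi(a,c)\Xi(b,d)+\Xi(a,d)\Xi(b,c)=0,\label{Fay}
\end{gather}
where $\Xi(a,b)=E(a,b)\theta(Z+\Ab(a)+\Ab(b))$ and $Z$ is arbitrary. In the rational case this is immediate. On $C$, \eqref{Fay} is Fay's trisecant identity \cite{Fay,Mum}. For the last equality in \eqref{Eodd}, recall that $E$ does not depend on the nonsingular odd characteristic used to define it. As $J$ permutes these characteristics, $E(-a,-b)^2=E(a,b)^2$, and the sign is read off near the diagonal.

\subsection{Casoratians}

A divisor is a finite formal sum $D=\sum n_j(c_j)$ with $n_j\in\mathbb Z$ and $c_j\in\mathbb D$. Note that $(-a)$ and $-(a)$ are different divisors. We extend $\Ab,P,Y$ to divisors additively and set $E(\lambda,D)=\prod E(\lambda,c_j)^{n_j}$. This product plays the role of the discrete exponential function.

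Let $\Lambda_1,\dots,\Lambda_N$ be linear functionals, each a finite combination of values and derivatives at points of $\mathbb D$. The points of $D$ are always taken so that the factors $E(\lambda,c_j)$ do not vanish there. With $\Lambda_i$ acting on the variable $\lambda_i$, define
\begin{equation}\label{C}
\Cas[D]=\Lambda_1\cdots\Lambda_N\Bigl[\prod_{i<j}E(\lambda_i,\lambda_j)\prod_iE(\lambda_i,D)\;\theta\Bigl(Z+\Ab(D)+\sum_i\Ab(\lambda_i)\Bigr)\Bigr].
\end{equation}
For a column vector $\psi(l)$ we use the shorthand $|\wh{N-1}|=|\psi(0),\dots,\psi(N-1)|$. For rational data Vandermonde's formula gives
\begin{equation}\label{Crat}
\Cas[D]=|\wh{N-1}|,\qquad \psi_i(l)=\Lambda_i\bigl[\lambda^lE(\lambda,D)\bigr].
\end{equation}
In general we have the following essentially classical facts, proved in Appendix A.

\begin{prop}\label{P:cas}
(i) Take auxiliary points $c,d$, and let $D_l=D+l(c)+(N-1-l)(d)$ and $\psi_i(l)=\Lambda_i[E(\lambda,D_l)\theta(Z+\Ab(D_l)+\Ab(\lambda))]$. Then
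\begin{equation}\label{Cgen}
|\wh{N-1}|=\Cas[D]\prod_{j=1}^{N-1}E(d,c)^j\,\theta\bigl(Z+\Ab(D)+j\Ab(c)+(N-j)\Ab(d)\bigr).
\end{equation}
(ii) For any four points $a,b,c,d$, the quantities $\Cas_{ab}=E(a,b)\,\Cas[D+(a)+(b)]$ satisfy the Hirota--Miwa equation
\begin{equation}\label{HM}
\Cas_{ab}\Cas_{cd}-\Cas_{ac}\Cas_{bd}+\Cas_{ad}\Cas_{bc}=0.
\end{equation}
\end{prop}

We call $\Lambda_1,\dots,\Lambda_N$ \emph{soliton functionals} if they form a union of blocks
\begin{equation}\label{block}
\chi\mapsto\frac1{j!}\,\partial_\lambda^j\bigl[\rho^+(\lambda)\chi(\lambda)+\rho^-(\lambda)\chi(-\lambda)\bigr]_{\lambda=\kappa},\qquad j=0,\dots,N'-1.
\end{equation}
Each block has its own size $N'$, point $\kappa$ and polynomials $\rho^\pm$. Blocks of size one give solitons and larger blocks give multiple-pole solutions. Let $\kappa_i$ be the point belonging to $\Lambda_i$. By the Leibniz rule, multiplying $\chi$ by an even function $\phi$ acts on the $\Lambda_i$ by a triangular matrix with diagonal entries $\phi(\kappa_i)$. Hence, for $\chi(\lambda_1,\dots,\lambda_N)$ alternating and $\phi$ even,
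\begin{equation}\label{even}
\Lambda_1\cdots\Lambda_N\Bigl[\chi\prod_i\phi(\lambda_i)\Bigr]=\prod_i\phi(\kappa_i)\cdot\Lambda_1\cdots\Lambda_N[\chi].
\end{equation}
By \eqref{Eodd} this applies to $\phi=E(\lambda,a)E(\lambda,-a)$, and we put $r_0(a)=\prod_iE(\kappa_i,a)E(\kappa_i,-a)$.

\section{Bilinearization and Casoratian solutions}

\subsection{The bilinear form}

We use the transformation
\begin{equation}\label{trans}
u_{n,m}=g_{n,m}/f_{n,m}
\end{equation}
and two auxiliary functions $h$ and $s$. With indeterminates $\xi,\eta$ put
\[
F(\xi)=f\xi-g,\qquad G(\xi)=h\xi-s,\qquad \Q[F_1,F_2]=f_1f_2\,\Q\Bigl(\frac{g_1}{f_1},\xi,\eta,\frac{g_2}{f_2};p_n,q_m\Bigr).
\]
The last expression is bilinear in $F_1$ and $F_2$. The bilinear form of \eqref{eq} is
\begin{subequations}\label{B}
\begin{align}
\mathcal B_1&\equiv\wt G(\xi)\wh F(\eta)-\wt F(\xi)\wh G(\eta)-\mu\,\Q[F,\wth F]=0,\label{B1}\\
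\mathcal B_2&\equiv G(\xi)\wth F(\eta)-F(\xi)\wth G(\eta)-\nu\,\Q[\wt F,\wh F]=0,\label{B2}
\end{align}
\end{subequations}
identically in $\xi,\eta$, with non-zero coefficients $\mu=\mu_{n,m}$ and $\nu=\nu_{n,m}$. In components \eqref{B1} reads
\begin{align*}
\wt h\wh f-\wt f\wh h&=\mu\bigl[\Delta R_2\,g\wth g-\br{p_n-q_m}f\wth f\bigr],\\
\wt f\wh s-\wt h\wh g&=\mu\bigl[\br{p_n}g\wth f-\br{q_m}f\wth g+\Delta R_1f\wth f\bigr],\\
\wt g\wh h-\wt s\wh f&=\mu\bigl[\br{p_n}f\wth g-\br{q_m}g\wth f+\Delta R_1f\wth f\bigr],\\
\wt s\wh g-\wt g\wh s&=\mu\bigl[\Delta R_0f\wth f+\Delta R_1(g\wth f+f\wth g)-\br{p_n-q_m}g\wth g\bigr].
\end{align*}
The components of \eqref{B2} follow by exchanging $n$ and $n+1$ in $f,g,h,s$ and replacing $\mu$ by $\nu$. The connection with \eqref{eq} is
\begin{equation}\label{conn}
\Q(u,\wt u,\wh u,\wth u)=-\mathcal B_1\big|_{\xi=\wt u,\;\eta=\wh u}\big/\bigl(\mu f\wth f\bigr).
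\end{equation}

\begin{prop}\label{P:bil}
(i) If $F,G$ solve \eqref{B} and $f$ has no zeros, then \eqref{trans} solves \eqref{eq}. This solution is nonsingular if and only if $fs-gh$ has no zeros.

(ii) Fix any $\mu,\nu$ with $\mu\nu\Delta=1$. Then every nonsingular solution of \eqref{eq} on $\mathbb Z^2$ is obtained in this way.
\end{prop}

\begin{proof}
Put $w=h/f$ and $U=(fs-gh)/f^2$, so that $F=f(\xi-u)$ and $G=wF-fU$. Label the vertices $(n,m)$, $(n+1,m)$, $(n,m+1)$, $(n+1,m+1)$ by $1,2,3,4$. Write $H^{ij}$ for the value of $H$ on the edge $ij$, and let $\omega=f_1f_4/(f_2f_3)$. Expand $\mathcal B_1$ about $(\xi,\eta)=(u_2,u_3)$ and $\mathcal B_2$ about $(u_1,u_4)$, using $\Q(u_2,\xi,\eta,u_3)=\Q(\xi,u_2,u_3,\eta)$. This shows that \eqref{B} is equivalent to $\Q=0$ together with
\begin{gather}
U_1=-\nu\Q_4/\omega,\qquad U_2=-\mu\omega\Q_3,\qquad U_3=\mu\omega\Q_2,\qquad U_4=\nu\Q_1/\omega,\label{U}\\
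w_2-w_3=\mu\omega\Q_{23},\qquad w_1-w_4=\nu\Q_{14}/\omega.\label{w}
\end{gather}
When $\Q=0$, \eqref{biq} and the symmetries give
\begin{equation}\label{QQ}
\Q_3\Q_4=\Delta H^{12},\quad \Q_1\Q_2=\Delta H^{34},\quad \Q_2\Q_4=-\Delta H^{13},\quad \Q_1\Q_3=-\Delta H^{24}.
\end{equation}
So \eqref{U} implies $U_iU_j=\mu\nu\Delta H^{ij}$ on each edge of the face, which proves (i).

For (ii), \eqref{QQ} gives $H^{12}H^{34}=H^{13}H^{24}\neq0$. Hence there is a function $U$ on $\mathbb Z^2$ with $U_xU_y=H^{xy}$ on every edge $xy$. Define $\omega$ on each face by the first equation in \eqref{U}. The other three then follow from \eqref{QQ}. Choose $f\ne0$ on the two axes and extend it by $f_4=\omega f_2f_3/f_1$.

It remains to solve \eqref{w}, which prescribes the differences of $w$ along the diagonals of the faces. Differentiate \eqref{biq} in $u_2$, differentiate its counterpart $\Q_2\Q_4-\Q\Q_{24}=-\Delta H^{13}$ in $u_3$, and add. On $\Q=0$ the result is
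\[
2\Q_4\Q_{23}=\Delta\,(\partial_{u_2}H^{12}-\partial_{u_3}H^{13}).
\]
Put $\ell_x(y)=-\partial_{u_y}H^{xy}/(2U_x)$. By the first equation in \eqref{U}, the prescribed value of $w_2-w_3$ is $\ell_1(2)-\ell_1(3)$. The symmetries of $\Q$ and the other equations in \eqref{U} give the same statement at each corner $x$ of the face: if $y,y'$ are the adjacent corners, the prescribed value of $w_y-w_{y'}$ is $\ell_x(y)-\ell_x(y')$. The diagonals form two square lattices, whose elementary cycles run through the four neighbours of a vertex $x$. The prescribed differences sum to zero around each such cycle, so $w$ exists.
\end{proof}

Next we derive \eqref{B} from the Hirota--Miwa equation. Let $\mathbb D'=-\mathbb D'$ be an open subset of $\mathbb D$. Let $P$ be an even holomorphic function on $\mathbb D'$, given for Q4 by \eqref{split} and chosen below for the other two equations. We take points $a_n,b_m,o\in\mathbb D'$, where either $o=0$ or $E(o,-o)\ne0$, and use the parametrization
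\begin{equation}\label{par}
p_n=P(a_n)-P(o),\qquad q_m=P(b_m)-P(o).
\end{equation}
Our assumption on $p_n,q_m$ implies that $E(a_n,\pm o)$, $E(b_m,\pm o)$ and $E(\pm a_n,b_m)$ are non-zero. Define divisors by
\[
D_{0,0}=0,\qquad D_{n+1,m}=D_{n,m}+(a_n),\qquad D_{n,m+1}=D_{n,m}+(b_m).
\]
Let $D^*_{n,m}=D_{n,m}$ for $n+m$ even and $D^*_{n,m}=D_{n,m}+(o)$ for $n+m$ odd.

\begin{prop}\label{P:red}
Exclude Q3$_0$. Suppose that functions $T[D](z)$ are given for the divisors on $\mathbb D'$, depend holomorphically on the points of $D$, and satisfy:
\begin{itemize}
\item[(a)] for each $y$, the function $D\mapsto T[D](y+P(D))$ solves \eqref{HM};
\item[(b)] $T[D+(a)+(-a)]=r(a)\,T[D]$, with $r(a)\neq0$ independent of $D$ and $z$;
\item[(c)] $T[D](z)=W(z)\bigl(f[D]X(z)-g[D]\bigr)$, with $f[D],g[D]$ independent of $z$.
\end{itemize}
Put $F^l=f[D_{n,m}+l(o)]\,\xi-g[D_{n,m}+l(o)]$, and define $V$ by
\[
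V_{0,0}=r(o),\qquad \frac{\wt V}{V}=\alpha_n=\frac{E(a_n,-o)}{E(a_n,o)},\qquad \frac{\wh V}{V}=\beta_m=\frac{E(b_m,-o)}{E(b_m,o)}.
\]
Then \eqref{B} is solved by
\begin{equation}\label{FG}
\begin{array}{lllll}
F=F^0,& G=\dfrac{V^{-1}F^2-F^0}{E(o,-o)},& \mu=V\mu_0,&\nu=\nu_0/\wth V&\quad(n+m\text{ even}),\\[3mm]
F=F^1,& G=\dfrac{F^1-VF^{-1}}{E(o,-o)},& \mu=\mu_0/\wth V,&\nu=V\nu_0&\quad(n+m\text{ odd}),
\end{array}
\end{equation}
where $G$ is understood as a limit if $o=0$, and
\[
(\mu_0,\nu_0)=\frac{\bigl(-E(a_n,b_m),\,E(-a_n,b_m)\bigr)}{\gamma\br{p_n-q_m}E(a_n,o)E(b_m,o)} .
\]
In particular $u_{n,m}=g[D^*_{n,m}]/f[D^*_{n,m}]$ solves \eqref{eq} wherever the denominators do not vanish.
\end{prop}

\begin{proof}
Let $E(o,-o)\ne0$, drop the subscripts $n,m$ of the parameters, and put $\tau^l=T[D_{n,m}+l(o)]$. Apply (a) at the divisor $D=D_{n,m}+l(o)$ to the points $a,b,o,-o$, with $z=y+P(D)+2P(o)$. After using (b) and cancelling $r(o)$ we get
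\[
\beta\,\wt\tau^{\,l+1}(z+p)\,\wh\tau^{\,l-1}(z+q)-\alpha\,\wt\tau^{\,l-1}(z+p)\,\wh\tau^{\,l+1}(z+q)
=\frac{E(a,b)E(o,-o)}{E(a,o)E(b,o)}\,\tau^l(z)\,\wth\tau^{\,l}(z+p+q).
\]
Do the same at $D_{n+1,m}+l(o)$ with the points $-a,b,o,-o$. Now $r(a)r(o)$ cancels, and \eqref{Eodd} gives
\[
\alpha\beta\,\tau^{l+1}(z+p)\,\wth\tau^{\,l-1}(z+q)-\tau^{l-1}(z+p)\,\wth\tau^{\,l+1}(z+q)
=-\frac{E(-a,b)E(o,-o)}{E(a,o)E(b,o)}\,\wt\tau^{\,l}(z)\,\wh\tau^{\,l}(z+p+q).
\]
Divide both by $W(z+p)W(z+q)$ and use (c) and \eqref{fac}. We obtain
\begin{subequations}\label{FF}
\begin{align}
\beta\,\wt F^{l+1}(\xi)\wh F^{l-1}(\eta)-\alpha\,\wt F^{l-1}(\xi)\wh F^{l+1}(\eta)&=E(o,-o)\,\mu_0\,\Q[F^l,\wth F^l],\label{FF1}\\
\alpha\beta\,F^{l+1}(\xi)\wth F^{l-1}(\eta)-F^{l-1}(\xi)\wth F^{l+1}(\eta)&=E(o,-o)\,\nu_0\,\Q[\wt F^l,\wh F^l]\label{FF2}
\end{align}
\end{subequations}
for $\xi=X(z+p)$, $\eta=X(z+q)$. Both sides are affine in each of $\xi,\eta$. By the linear independence in Proposition \ref{P:fac}, \eqref{FF} therefore holds identically.

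Now substitute \eqref{FG} into \eqref{B}. For $n+m$ even, $\mathcal B_1=0$ becomes \eqref{FF1} with $l=0$ and $\mathcal B_2=0$ becomes \eqref{FF2} with $l=1$. For $n+m$ odd the two values of $l$ are exchanged.

Finally, by (b) the numerators of $G$ vanish at $o=0$, where $E(o,-o)$ has a simple zero. So we may let $o\to0$ with $a_n,b_m$ fixed.
\end{proof}

\subsection{Non-autonomous Q2 equation}

Take the rational data, $N\geq0$ soliton functionals, and a constant $c$ with $c^2\ne0,\kappa_i^2$. In \eqref{par} we set
\[
P(\lambda)=\frac{c}{\lambda^2-c^2},\qquad \mathbb D'=\mathbb C\setminus\{\pm c,\pm\kappa_i\}.
\]
With arbitrary constants $A,B,\zeta_0$ and $\epsilon=\frac1{2c}-\sum_iP(\kappa_i)$, we add two functionals depending on $y$:
\begin{equation}\label{rowsQ2}
\begin{aligned}
\Lambda_{N+1}\chi&=\chi'(c)+(\zeta_0-y-\epsilon)\chi(c)+A\chi(-c),\\
\Lambda_{N+2}\chi&=\chi'(-c)+(\zeta_0+y+\epsilon)\chi(-c)+B\chi(c).
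\end{aligned}
\end{equation}
Let $\Pi(\lambda,\lambda')$ be the Casoratian \eqref{Crat} of order $N+2$ whose last two functionals are instead evaluation at $\lambda$ and $\lambda'$. By \eqref{C} and \eqref{even},
\begin{equation}\label{Pi}
\Pi(\lambda,-\lambda)=-2\lambda\,r_0(\lambda)\prod_j(c_j^2-\lambda^2)^{n_j}\;\Cas[D],\qquad r_0(\lambda)=\prod_i(\kappa_i^2-\lambda^2),
\end{equation}
where $D=\sum n_j(c_j)$ and $\Cas[D]$ is the Casoratian of order $N$.

\begin{prop}\label{P:Q2}
The Casoratians $T[D](z)=|\wh{N+1}|$ given by \eqref{Crat}, \eqref{block} and \eqref{rowsQ2}, with $y=z-P(D)$, satisfy (a)--(c) with
\[
f[D]=-\Pi(c,-c),\qquad g[D]=-T[D](0).
\]
They therefore solve the bilinear form \eqref{B} of the non-autonomous Q2 equation.
\end{prop}

\begin{proof}
For fixed $y$ the functionals do not depend on $D$, so (a) is Proposition \ref{P:cas}(ii).

Adding $(a)+(-a)$ to $D$ multiplies $E(\lambda,D)$ by $\phi=\lambda^2-a^2$ and lowers $y$ by $2P(a)$. Since $\phi'(\pm c)=\mp2P(a)\phi(c)$,
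\[
\Lambda_{N+j}\big|_{y-2P(a)}[\phi\chi]=(c^2-a^2)\,\Lambda_{N+j}\big|_y[\chi],\qquad j=1,2.
\]
The first $N$ rows are multiplied by a triangular matrix of determinant $r_0(a)$. So (b) holds with $r(a)=(c^2-a^2)^2r_0(a)$.

Expanding the last two rows shows that $T[D]$ is quadratic in $y+\epsilon$ with leading coefficient $-\Pi(c,-c)$. By \eqref{Pi} its linear coefficient is
\[
\frac{d}{d\lambda}\Pi(\lambda,-\lambda)\Big|_{\lambda=c}=2\bigl(\epsilon-P(D)\bigr)\Pi(c,-c).
\]
Hence $T[D](z)+\Pi(c,-c)z^2$ is independent of $z$, which is (c).
\end{proof}

For example, $N=0$ and $A=B=0$ give
\[
u_{n,m}=\Bigl(\sum_j\frac{n_jc_j}{c_j^2-c^2}-\zeta_0\Bigr)^2+\frac1{4c^2},\qquad\text{where } D^*_{n,m}=\sum_jn_j(c_j).
\]

\subsection{Non-autonomous Q3 equation}

Take again the rational data and $N\ge0$ soliton functionals. Let $c^2\ne d^2$ be constants different from $0$ and the $\kappa_i^2$. In \eqref{par} we set
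\[
e^{2iP(\lambda)}=\frac{\lambda^2-c^2}{\lambda^2-d^2}.
\]
The set $\mathbb D'$ is obtained by cutting the $\lambda^2$-plane from $c^2$ to $d^2$ and removing the points $\pm\kappa_i$. The two additional functionals are now
\begin{equation}\label{rowsQ3}
\begin{aligned}
\Lambda_{N+1}\chi&=e^{iy/2}\chi(c)+e^{-iy/2}\bigl(A_+\chi(d)+B_+\chi(-d)\bigr),\\
\Lambda_{N+2}\chi&=e^{iy/2}\chi(-c)+e^{-iy/2}\bigl(A_-\chi(d)+B_-\chi(-d)\bigr),
\end{aligned}
\end{equation}
where the constants are subject to
\begin{equation}\label{AB}
A_+B_--A_-B_+=\frac{\delta^2\,c\,r_0(c)}{4\,d\,r_0(d)}.
\end{equation}

\begin{prop}\label{P:Q3}
The Casoratians $T[D](z)=|\wh{N+1}|$ given by \eqref{Crat}, \eqref{block} and \eqref{rowsQ3}, with $y=z-P(D)$, satisfy (a)--(c) with
\[
f[D]=e^{-iP(D)}\Pi(c,-c),\qquad g[D]=A_+\Pi(-c,d)+B_+\Pi(-c,-d)-A_-\Pi(c,d)-B_-\Pi(c,-d).
\]
Through \eqref{FG} they solve the bilinear form \eqref{B} of the non-autonomous Q3$_\delta$ equation for every $\delta$.
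\end{prop}

\begin{proof}
Condition (a) holds as before. Adding $(a)+(-a)$ to $D$ multiplies the first part of each row \eqref{rowsQ3} by $e^{-iP(a)}(c^2-a^2)$ and the second by $e^{iP(a)}(d^2-a^2)$. These factors are equal, so (b) holds with $r(a)=(c^2-a^2)(d^2-a^2)r_0(a)$. Expanding the last two rows gives
\[
T[D]=e^{iy}\Pi(c,-c)+e^{-iy}(A_+B_--A_-B_+)\Pi(d,-d)-g[D].
\]
By \eqref{Pi} and \eqref{AB} the middle term equals $\frac14\delta^2e^{-iz}f[D]$, which proves (c). Proposition \ref{P:red} now applies if $\delta\ne0$. With $\delta^2$ eliminated by \eqref{AB}, equations \eqref{B} are polynomial in $A_\pm,B_\pm$, so they also hold for $\delta=0$.
\end{proof}

\subsection{Non-autonomous Q4 equation}

Take any double cover $C\to\mathcal E$ as in Section \ref{S:data}, and $N\geq0$ soliton functionals. The function $P$ in \eqref{par} is that of \eqref{split}, and $\mathbb D'=\{a:r_0(a)\neq0\}$. Since $H_1(C)\to H_1(\mathcal E)$ is onto, $P$ maps $\mathbb D$ onto $\mathbb C$. Thus \eqref{par} can be solved for any given $p_n,q_m$. No additional rows are needed this time.

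For $Z\in\ee^\perp$ and $j=0,1$ introduce the Prym theta functions
\[
\Theta_j(Z)=\sum_{\mathbf n}\exp(\pi i\,\mathbf n\cdot\mathsf B\mathbf n+2\pi i\,\mathbf n\cdot Z),\qquad \Phi(Z)=-\frac{\Theta_0(Z)}{\sqrt k\;\Theta_1(Z)},
\]
where $\mathbf n=(n_1,-n_1,n_3,\dots,n_{\mathfrak g})$ with $n_1\in\mathbb Z+\frac j2$ and $n_3,\dots,n_{\mathfrak g}\in\mathbb Z$. In the series for $\theta$, split the summation vector along $\mathbb C\ee\oplus\ee^\perp$ and use $\ee\cdot\mathsf B\ee=iK'/K$. This gives
\begin{equation}\label{theta}
\theta\Bigl(Z+\frac z{4K}\ee\Bigr)=\vartheta_3(z)\Theta_0(Z)+\vartheta_2(z)\Theta_1(Z),\qquad Z\in\ee^\perp.
\end{equation}
If $\Theta_0(Z)$ and $\Theta_1(Z)$ are not both zero, then \eqref{theta} vanishes exactly when $\cd z=\Phi(Z)$.

\begin{prop}\label{P:Q4}
Let $Z_0\in\ee^\perp$, and let $T[D](z)$ be the normalized Casoratian $\Cas[D]$ of \eqref{C}, \eqref{Cgen} and \eqref{block}, evaluated at
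\[
Z=Z_0+\frac{z-P(D)-\sum_iP(\kappa_i)}{4K}\,\ee .
\]
Then (a)--(c) hold. Hence $T$ solves the bilinear form \eqref{B} of the non-autonomous Q4 equation, and
\begin{equation}\label{solQ4}
u_{n,m}=\frac{T[D^*_{n,m}](2K)+T[D^*_{n,m}](0)}{T[D^*_{n,m}](2K)-T[D^*_{n,m}](0)}
\end{equation}
solves Q4. For $N=0$ this solution is
\begin{equation}\label{fg}
u_{n,m}=\Phi\bigl(Z_0+Y(D^*_{n,m})\bigr),
\end{equation}
and it is nonsingular for $Z_0$ outside a countable union of proper analytic subsets of $\ee^\perp$.
\end{prop}

\begin{proof}
At $z=y+P(D)$ the vector $Z$ does not depend on $D$, so (a) is Proposition \ref{P:cas}(ii). By \eqref{split} the argument of $\theta$ in \eqref{C} is
\begin{equation}\label{arg}
Z_0+Y(D)+\sum_iY(\lambda_i)+\frac{z+\sum_i\bigl(P(\lambda_i)-P(\kappa_i)\bigr)}{4K}\,\ee .
\end{equation}
As $Y$ is odd, this is unchanged when $(a)+(-a)$ is added to $D$. So \eqref{even} gives (b) with $r=r_0$.

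The function $T[D]$ is entire in $z$ and has period $4K$. The shift $z\to z+2iK'$ adds $\mathsf B\ee$ to \eqref{arg}, and therefore multiplies $\theta$ by
\[
e^{\pi(K'-iz)/K}\prod_je^{-\pi i(P(\lambda_j)-P(\kappa_j))/K}.
\]
Since $P$ is even, \eqref{even} allows us to replace the product by $1$. Thus
\[
T[D](z+2iK')=e^{\pi(K'-iz)/K}\,T[D](z).
\]
The entire functions with these multipliers form a two-dimensional space, spanned by $\vartheta_3$ and $\vartheta_3\cd$. This is (c). Evaluating (c) at $z=0$ and $z=2K$ gives \eqref{solQ4}, and \eqref{theta} gives \eqref{fg}.

For the last claim note that $\Theta_1\not\equiv0$. By Proposition \ref{P:bil}(i) it suffices to show that at no vertex are $F$ and $G$ proportional for all $Z_0$. If they were, \eqref{FG} would make $\Phi$ invariant under translation by $2Y(o)=\Ab(o)-\Ab(-o)$ or, when $o=0$, by all multiples of $Y'(0)=\Ab'(0)\ne0$. By \eqref{theta} these translations would preserve the theta divisor of $C$, which is irreducible. Only periods do so. But the periods are discrete, and $\Ab(o)-\Ab(-o)$ is not a period when $E(o,-o)\neq0$, by Abel's theorem.
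\end{proof}

If all blocks \eqref{block} have size one, \eqref{theta} turns \eqref{solQ4} into a sum of Hirota type:
\begin{gather}
u_{n,m}=-\frac1{\sqrt k}\,
\frac{\sum_\varepsilon c_\varepsilon\,\Theta_0\bigl(Z_0+Y(D^*_{n,m})+\sum_i\varepsilon_iY(\kappa_i)\bigr)}
{\sum_\varepsilon c_\varepsilon\,\Theta_1\bigl(Z_0+Y(D^*_{n,m})+\sum_i\varepsilon_iY(\kappa_i)\bigr)},\label{hir}\\
c_\varepsilon=\prod_i\rho_i^{\varepsilon_i}E(\varepsilon_i\kappa_i,D^*_{n,m})\prod_{i<j}E(\varepsilon_i\kappa_i,\varepsilon_j\kappa_j),\qquad\varepsilon\in\{+,-\}^N.\nonumber
\end{gather}
When the $\kappa_i$ lie over distinct points of $C$, setting all $\rho_i^-=0$ gives back a solution \eqref{fg}. So \eqref{hir} is also nonsingular for generic $Z_0$ and $\rho_i^\pm$. For $\mathfrak g=2$, $\Phi$ is a multiple of a Jacobi elliptic function with a new modulus, which is the type of background used in \cite{AHN,AN}.

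\subsection{Periodic solutions of the non-autonomous Q4 equation}

Let $M_1,M_2\ge1$, $p_{n+M_1}=p_n$ and $q_{m+M_2}=q_m$. A solution with
\begin{equation}\label{per}
u_{n+M_1,m-M_2}=u_{n,m}
\end{equation}
is generically determined by its $M=M_1+M_2$ values on one period of a staircase. The following converse to \eqref{fg} is proved in Appendix B.

\begin{prop}\label{P:per}
Let $M\ge4$. For initial values outside a countable union of proper algebraic subsets of $\mathbb C^M$, the solution of Q4 satisfying \eqref{per} has the form \eqref{fg}, with a curve $C$ of genus $\lceil M/2\rceil+1$ and points $a_n,b_m,o$ satisfying \eqref{par}. The curve $C$ is the curve of fixed points of the monodromy along the staircase.
\end{prop}

\section{Conclusions}

The system \eqref{B} bilinearizes the non-autonomous Q2, Q3$_\delta$ and Q4 equations. Since A1$_\delta$ and A2 are equivalent to Q1$_\delta$ and Q3$_0$, this and \cite{SZZ} give bilinear forms and Casoratian solutions for the whole non-autonomous ABS list. The three cases differ only in how the dependence on $z$ required by (c) is produced. For Q2 and Q3$_\delta$ it comes from two extra rows of the Casoratian. For Q4 it comes from an elliptic curve inside a Jacobian, which leads to solutions of every genus and to the integration of the periodic problem.

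All our solutions are complex, and we have not looked for conditions that make them real and bounded. Proposition \ref{P:per} does not cover the exceptional initial values, in particular those with a singular spectral curve.

\appendix

\section{Casoratian formulae}

We prove Proposition \ref{P:cas}. Write $\theta[D]=\theta(Z+\Ab(D))$. In part (i), by multilinearity it is enough to let $\Lambda_i$ be evaluation at a generic point $\lambda_i$. After removing the row factors $E(\lambda_i,D)$ and shifting $Z$, we may take $D=0$ and $Z$ generic.

We use induction on $N$, the case $N=1$ being trivial. Let $s_{ij}=\psi_i(j)$. Clearing the first row by operations on adjacent columns gives
\begin{equation}\label{cond}
\det(s_{ij})\prod_{j=1}^{N-2}s_{1j}=\det\bigl(s_{1j}s_{i,j+1}-s_{1,j+1}s_{ij}\bigr)_{2\le i\le N,\;0\le j\le N-2}.
\end{equation}
Put $D'_j=j(c)+(N-2-j)(d)$. By \eqref{Fay} the entry on the right equals
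\[
E(\lambda_1,\lambda_i)\cdot E(\lambda_1,D'_j)E(d,c)\,\theta[D'_j+(c)+(d)]\cdot E(\lambda_i,D'_j)\,\theta[D'_j+(\lambda_1)+(\lambda_i)].
\]
The first of these three factors depends only on the row and the second only on the column. The third is the entry of the Casoratian of order $N-1$ with $Z$ replaced by $Z+\Ab(\lambda_1)$. Apply the induction hypothesis to it, and note that
\[
\prod_{j=1}^{N-2}s_{1j}=\prod_{j=0}^{N-2}E(\lambda_1,D'_j)\prod_{j=1}^{N-2}\theta[(\lambda_1)+j(c)+(N-1-j)(d)].
\]
This product cancels from \eqref{cond}, and what remains is \eqref{Cgen}.

For (ii), observe that $E(a,D)E(b,D)\,\Cas_{ab}$ is the expression \eqref{C} of order $N+2$ whose last two functionals are evaluation at $a$ and $b$. By (i), with generic auxiliary points, it equals a factor independent of $a,b$ times a determinant $|\mathbf M,\mathbf a,\mathbf b|$. Here $\mathbf M$ is a fixed $(N+2)\times N$ matrix and the columns $\mathbf a,\mathbf b$ are the values of one vector function at $a,b$. So for generic $Z$ and generic points, \eqref{HM} is the Pl\"ucker relation
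\[
|\mathbf M,\mathbf a,\mathbf b||\mathbf M,\mathbf c,\mathbf d|-|\mathbf M,\mathbf a,\mathbf c||\mathbf M,\mathbf b,\mathbf d|+|\mathbf M,\mathbf a,\mathbf d||\mathbf M,\mathbf b,\mathbf c|=0.
\]
The general case follows by continuity. \qed

\section{Proof of Proposition \ref{P:per}}

In this appendix $X=\cd$. The data on any two periodic staircases are related by a birational map. Hence, outside a countable union of proper algebraic subsets, the initial values define a nonsingular solution on $\mathbb Z^2$.

\subsection*{Step 1. The Lax maps}

For an oriented edge $x\to x'$ with spacing parameter $p$ (one of the $p_n$ or $q_m$), the equation
\[
\Q(u_x,u_{x'},v,v';p,t)=0
\]
defines a M\"obius map $v'=L_{xx'}(t)v$. By CAC the composition of these maps around a face is the identity. Consider the substitutions
\begin{equation}\label{klein}
(t,v)\mapsto(t+2K,-v),\qquad (t,v)\mapsto\bigl(t+iK',1/(kv)\bigr).
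\end{equation}
Applied to both $v$ and $v'$, they multiply $\Q$ by $1$ and by $1/(k^2vv'\sn t\sn(p-t))$ respectively. Thus $L_{xx'}$ is a birational map of the quotient $S$ of $\mathbb C\times\mathbb P^1$ by \eqref{klein}. The surface $S$ is ruled over $\mathcal E$ by $\pi=2t$, and zeros in $t$ will be counted on $\mathcal E$.

We represent $L_{xx'}$ by its coefficient matrix multiplied by $\vartheta_4(t)\vartheta_4(p-t)$, which is entire in $t$. By \eqref{biq},
\begin{equation}\label{det}
\det L_{xx'}=-\sn p\;H(u_x,u_{x'};p)\,\varphi(t)\varphi(p-t),\qquad\varphi(t)=\vartheta_4(t)^2\sn t.
\end{equation}
The function $\varphi$ has simple zeros exactly where $2t\in\Omega$. At $t=0$ and $t=p$ the polynomial $\Q$ is proportional to $(u_x-v)(u_{x'}-v')$ and $(u_{x'}-v)(u_x-v')$ respectively. Identifying points of $\mathbb P^1$ with lines in $\mathbb C^2$, we get
\begin{equation}\label{ker}
\ker L_{xx'}(0)=u_x,\qquad \operatorname{im}L_{xx'}(0)=u_{x'},\qquad \ker L_{xx'}(p)=u_{x'}.
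\end{equation}

\subsection*{Step 2. The spectral curves are generically smooth}

Take a staircase from $x$ to $x+(M_1,-M_2)$, with values $u_j$, edge parameters $s_j$ and matrices $L_j$, $j\in\mathbb Z/M$. By \eqref{ker}, $L_{j+1}L_j$ is divisible by $\varphi$. So the monodromy
\[
\mathsf M_x=L_{M-1}\cdots L_0/\varphi^{\lfloor M/2\rfloor}
\]
is entire. By \eqref{det}, $\det\mathsf M_x=\varepsilon\,\Psi(t)$, where $\varepsilon$ is a non-zero constant times the product of the $M$ values of $H$, and
\[
\Psi=\varphi(t)^{M-2\lfloor M/2\rfloor}\prod_j\varphi(s_j-t).
\]
Put $M'=\lceil M/2\rceil$ and $\sigma=\tr\mathsf M_x$. Then $\sigma^2/\Psi$ is a function on $\mathcal E$ and $\Psi$ has $2M'$ zeros. So, unless they vanish identically, $\sigma$ has $M'$ zeros and the discriminant $\mathfrak d=\sigma^2-4\varepsilon\Psi$ has $2M'$. For odd $M$, \eqref{ker} shows that $\mathsf M_x(0)$ annihilates the line $u_0$ and has its image in that line. Hence $\sigma(0)=0$ in this case.

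We claim that $\mathfrak d$ has only simple zeros for generic data. The data for which this fails form an algebraic set, so one example suffices. Choose a set $I$ of $\lfloor M/2\rfloor\ge2$ edges, no two of them cyclically adjacent. Put
\[
u_j=X(z_j),\qquad z_{j+1}=z_j+s_j-w_j,\qquad w_j=0\ \text{ for } j\notin I,
\]
where $z_0$ and the $w_j$ with $j\in I$ are generic subject to $\sum w_j=\sum s_j$. From \eqref{fac}, the symmetries of $\Q$ and the evenness of $X$ we obtain the following.
\begin{itemize}
\item Every $L_j$ maps the line $X(z_j-t)$ into the line $X(z_j+s_j-t)$.
\item For $j\notin I$, $L_j$ annihilates the line $X(z_j+t)$, so its image lies in $X(z_{j+1}-t)$.
\end{itemize}
The second statement and \eqref{det} show that the roots of $H(X(z),\,\cdot\,;s)$ are $X(z\pm s)$. Hence $L_j$ is invertible for $j\in I$ and generic $t$.

For generic $t$, follow the image line of one of the rank-one factors around the staircase. It never meets a kernel and returns to itself, so $\sigma\not\equiv0$. At $2t=w_j$ with $j\in I$ we have $z_j+s_j-t=z_{j+1}+t$, so $L_{j+1}L_jL_{j-1}=0$ and $\sigma=0$. Together with $t=0$ for odd $M$, these are $M'$ distinct zeros of $\sigma$. They are therefore simple. Moreover $\Psi\neq0$ at the points $2t=w_j$.

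This example has $\varepsilon=0$. Perturb the $u_j$ slightly so that $\varepsilon\ne0$. Near each point $2t=w_j$ the function $\sigma/\sqrt\Psi$ is a local coordinate, so $\mathfrak d$ has two simple zeros there. For odd $M$, $\sigma^2/\Psi$ is a local coordinate vanishing at $t=0$, so $\mathfrak d=\Psi\cdot(\sigma^2/\Psi-4\varepsilon)$ has two simple zeros near $0$. This accounts for all $2M'$ zeros and proves the claim.

Let $\Sigma_x\subset S$ be the curve of fixed points of $\mathsf M_x$. Its equation is quadratic in $v$ with discriminant $\mathfrak d$. So for generic data $\Sigma_x$ is a smooth connected double cover of $\mathcal E$ with $2M'$ branch points, of genus $\mathfrak g=M'+1$. By CAC and \eqref{per} the monodromies at different vertices are conjugate as M\"obius maps. Hence all $\Sigma_x$ are smooth, and $L_{xx'}$ induces an isomorphism $\Sigma_x\to\Sigma_{x'}$.

Near $t=0$ and $t=p$ the determinant \eqref{det} has a simple zero. In suitable local coordinates $L_{xx'}$ is therefore $(t,v)\mapsto(t,tv)$, with the kernel at $v=\infty$. A curve missing the kernel has a local equation $v^2+\alpha v+\beta=0$, and its image $v^2+t\alpha v+t^2\beta=0$ is singular. Since $\Sigma_{x'}$ is smooth, \eqref{ker} gives
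\begin{equation}\label{pts}
(0,u_x)\in\Sigma_x,\qquad (p,u_{x'})\in\Sigma_x .
\end{equation}

\subsection*{Step 3. Parametrization of one curve}

Apply Section \ref{S:data} to $C=\Sigma_{(0,0)}$. The inclusion $C\subset S$ lifts to a map $\lambda\mapsto(t(\lambda),v(\lambda))$ from $\mathbb D$ onto the preimage of $C$ in $\mathbb C\times\mathbb P^1$, with $t=t(0)+P$. If $0\in\mathcal E$ is a branch point, we place the centre of $\mathbb D$ over it and take $t(0)=0$. We show that there is $Z_*\in\ee^\perp$ with
\begin{equation}\label{v}
v(\lambda)=\Phi(Z_*+Y(\lambda))\quad\text{for all }\lambda.
\end{equation}
Here and below such an equality includes the statement that $\Theta_0$ and $\Theta_1$ do not both vanish.

Consider the sections $S_z=\{v=X(z+t)\}$ of $S$, $z\in\mathcal E$. Two different sections $S_z,S_{z'}$ meet once, transversally, over $2t=-z-z'$, and no point lies on three of them. Thus $S_z^2=1$. Let $\mathsf f$ be the class of a fibre. The adjunction formula for $S_z$ gives the canonical class $-2S_z+\mathsf f$, up to numerical equivalence (see \cite[Ch.~V]{Har}). Writing $C\equiv2S_z+e\,\mathsf f$, adjunction for $C$ gives $e=\mathfrak g-2$. So the divisor $\mathcal D_z$ cut out on $C$ by $S_z$ has degree $\mathfrak g$.

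The divisor $\mathcal D_z$ is non-special. Indeed, $S_z-C$ has degree $-1$ on the fibres, so $H^1(S,\mathcal O(S_z-C))=0$. Hence a function on $C$ with poles bounded by $\mathcal D_z$ extends to $S$ with at most a simple pole along $S_z$. On each elliptic curve $S_{z'}$, $z'\ne z$, the extension has at most one simple pole and so is constant. Any two such curves meet outside $S_z$, so the function is constant.

The cross-ratio of $v,X(z+t),X(z'+t),X(z''+t)$ is a function on $S$, whose divisor is
\[
S_z-S_{z'}+\pi^{-1}(-z'-z'')-\pi^{-1}(-z-z'').
\]
By \eqref{split}, the Abel image of the two points of $C$ over $w\in\mathcal E$ is $\frac w{4K}\ee$ plus a constant. Abel's theorem then shows that $\Ab(\mathcal D_z)+\frac z{4K}\ee$ is independent of $z$ modulo periods. By Riemann's vanishing theorem for non-special divisors, there are $Z_*\in\ee^\perp$ and $\epsilon\in\mathbb C$ such that $\mathcal D_z$ is, for every $z$, the zero divisor of
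\[
\theta\Bigl(Z_*+Y(\lambda)+\frac{z+t(\lambda)+\epsilon}{4K}\,\ee\Bigr).
\]
No point belongs to all $\mathcal D_z$, so by \eqref{theta} the value $\Phi(Z_*+Y(\lambda))$ is defined for every $\lambda$. Write $v(\lambda)=X(\zeta)$ and take $z=\pm\zeta-t(\lambda)$. We find
\[
\Phi(Z_*+Y(\lambda))=X(\epsilon+\zeta)=X(\epsilon-\zeta).
\]
The function $v$ is not constant, because the maps $v\mapsto-v$ and $v\mapsto1/(kv)$ have no common fixed point. Hence $2\epsilon\in\Omega$, that is, $\frac\epsilon{4K}\ee\in\frac12\mathbb Z\ee+\frac12\mathbb Z\mathsf B\ee$. Now $\frac12\ee-(1,0,\dots,0)$ lies in $\ee^\perp$, and $\mathsf B$ preserves $\ee^\perp$. So modulo periods $\epsilon$ can be absorbed into $Z_*$. With $\epsilon=0$ we obtain \eqref{v}.

\subsection*{Step 4. Propagation over the lattice}

By \eqref{pts} there is a point $o$ with $t(-o)=0$ and $v(-o)=u_{0,0}$. If $0\in\mathcal E$ is a branch point we take $o=0$, and otherwise $E(o,-o)\ne0$. In both cases $t=P-P(o)$. Put $Z_0=Z_*-Y(o)$.

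Transport $v$ by the maps $L$ to obtain a parametrization $(t,v_x)$ of each $\Sigma_x$. For $x=(n,m)$ let $o_x=(-1)^{n+m}o$. We say that $Z_x\in\ee^\perp$ \emph{represents} $x$ if
\[
u_x=\Phi(Z_x),\qquad v_x(\lambda)=\Phi\bigl(Z_x+Y(o_x)+Y(\lambda)\bigr)\quad\text{for all }\lambda.
\]
By \eqref{v}, $Z_0$ represents the origin.

Let $Z_x$ represent $x$, and let $x\to x'$ be an edge with parameter $p$. By \eqref{pts} there is a point $a$ with
\begin{equation}\label{a}
t(a)=p,\qquad v_x(a)=u_{x'}.
\end{equation}
We claim that for any such $a$ the vector $Z_{x'}=Z_x+Y(o_x)+Y(a)$ represents $x'$. The equality $u_{x'}=\Phi(Z_{x'})$ is clear. As $o_{x'}=-o_x$, we must show that $v_{x'}(\lambda)=\Phi(Z_x+Y(a)+Y(\lambda))$. The right side is defined at $\lambda=-a$, hence for generic $\lambda$. Proposition \ref{P:Q4} with $N=0$, applied to a single face with the points $a,\lambda,o_x$, gives
\[
\Q\bigl(u_x,\,u_{x'},\,v_x(\lambda),\,\Phi(Z_x+Y(a)+Y(\lambda));\,p,\,t(\lambda)\bigr)=0.
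\]
This proves the equality for generic $\lambda$. For generic $z$ the function
\[
\theta\Bigl(Z_x+Y(a)+Y(\lambda)+\frac{z+t(\lambda)}{4K}\ee\Bigr)
\]
has exactly $\mathfrak g$ zeros on $C$. By \eqref{theta} they consist of the $\mathfrak g$ points of $\Sigma_{x'}\cap S_z$ and the common zeros of $\Theta_0$ and $\Theta_1$. So there are no common zeros, and the claim follows.

A point $a$ that satisfies \eqref{a} for one edge of a face also does so for the opposite edge $y\to y'$. Indeed, $L_{xy}$ is invertible at $t=p$, and Q4 on that face says $u_{y'}=L_{xy}(p)u_{x'}=v_y(a)$. We may therefore use one point $a_n$ for all edges $(n,m)\to(n+1,m)$ with a given $n\ge0$. For $n<0$ we use one point for all the reversed edges and call it $-a_n$. The points $b_m$ are defined in the same way. Then \eqref{par} holds, and induction outwards from the origin shows that $Z_0+Y(D^*_{n,m})$ represents $(n,m)$. This is \eqref{fg}. \qed

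\end{document}
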